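\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand\qbi[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{rem}{\noindent{\bf Remark. }}{\smallskip}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{\operatorname{Li}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Bressoud's generalized Borwein conjecture for polynomials of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bressoud conjectured that the polynomial analogues $G(N,M;\alpha,\beta,K)$ of the products of Rogers-Ramanujan type have nonnegative coefficients. For each $K\geq 5$ we prove this conjecture up to finitely many exceptions, and we give the asymptotics of the coefficients. The sign pattern predicted by Ismail, Kim and Stanton follows for every odd modulus and all sufficiently long products.
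\end{abstract}

\section{Introduction}
Finite summation formulae for Hall-Littlewood polynomials were used by Stembridge~\cite{St}, by Jouhet and Zeng~\cite{JZ} and by Ishikawa, Jouhet and Zeng~\cite{IJZ} to produce multiple identities of Rogers-Ramanujan type. Such an identity typically equates an infinite product to a series with visibly nonnegative coefficients, and it arises as the limit of a terminating identity in which the product is replaced by an alternating sum. A basic question about finite forms of this kind is whether positivity is already present before one passes to the limit. For the simplest finite form of the products, the expected answer is a conjecture of Bressoud~\cite{Br3}, which contains the first Borwein conjecture~\cite{An95}. In this paper we prove it for polynomials of large degree.

We use the standard notation~\cite{An76}
$$
(x)_n=(x;q)_n=\prod_{k=0}^{n-1}(1-xq^k),\qquad (x_1,\ldots,x_r;q)_n=\prod_{i=1}^r(x_i)_n,
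$$
and $\qbi{n}{k}=(q)_n/((q)_k(q)_{n-k})$, which is $0$ unless $0\leq k\leq n$. Let $K\geq2$ and $N,M,a,b\geq0$ be integers, and put $\alpha=a/K$, $\beta=b/K$. Bressoud's polynomial is
\begin{equation}\label{G}
G=G(N,M;\alpha,\beta,K)=\sum_{j\in\mathbb Z}(-1)^jq^{a\binom{j+1}{2}+b\binom{j}{2}}\qbi{N+M}{N-Kj}.
\end{equation}
By the Jacobi triple product identity, its limit as $N,M\to\infty$ is
\begin{equation}\label{prod}
\frac{(q^a,q^b,q^{a+b};q^{a+b})_\infty}{(q)_\infty}.
\end{equation}
For example $G(n,n;1,3/2,2)=\sum_kq^{k^2}\qbi nk$ is a finite form of the first Rogers-Ramanujan identity~\cite{Br2}. Set
\begin{gather*}
n=\frac{N+M}2,\qquad d=N-M,\qquad \bar\alpha=K-d-\alpha,\qquad \bar\beta=K+d-\beta,\\
p=\alpha+\beta,\qquad \bar p=\bar\alpha+\bar\beta=2K-p.
\end{gather*}
We call the parameters \emph{admissible} if $\bar\alpha,\bar\beta\geq0$ and $p,\bar p\geq1$ (with $p,\bar p>1$ when $K=2$). Bressoud's conjecture states that $G$ then has nonnegative coefficients.

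When $\alpha$ and $\beta$ are integers, $G$ counts partitions with prescribed hook differences~\cite{ABBBFV}. For fractional parameters, special families have been settled by explicit identities and positivity preserving transformations~\cite{Be1,Be2,BD,BW,IKS,W1,W2}. The three families with $K=p=3$ that make up the first Borwein conjecture were settled analytically by Wang~\cite{Wa}. Wang and Krattenthaler~\cite{WK} developed a saddle point method for finite products of Borwein type (see also~\cite{Ma}) and suggested that Bressoud's conjecture might be open to a similar attack. Our main result is the following.

\begin{theo}\label{main}
For every $K\geq3$ there is a number $L_0(K)$ such that $G(N,M;\alpha,\beta,K)$ has nonnegative coefficients for all admissible parameters with
$$5\leq a+b\leq 2K^2-5\quad\hbox{and}\quad N+M\geq L_0(K).$$
In particular, for each $K\geq5$ Bressoud's conjecture has at most finitely many exceptions.
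\end{theo}

\begin{rem}
Admissibility gives $K\leq a+b\leq 2K^2-K$. So, apart from $K=2$, the theorem omits only $a+b\in\{3,4,14,15\}$ for $K=3$ and $a+b\in\{4,28\}$ for $K=4$. We do not compute $L_0(K)$, and we do not prove the conjecture for small $N+M$.
\end{rem}

The case $p=K$ gives, for large $n$, the sign pattern conjectured by Ismail, Kim and Stanton~\cite{IKS}.

\begin{coro}\label{iks}
Let $K\geq3$ be odd and let $0<u<K$ be prime to $K$. For all sufficiently large $n$, the coefficient of $q^m$ in $(q^u,q^{K-u};q^K)_n$ is zero or has the sign $(-1)^r$ whenever $m\equiv ru\pmod K$ and $|r|<K/2$.
\end{coro}

Replacing $q$ by $1/q$ in (\ref{G}) gives the duality
\begin{equation}\label{dual}
q^{NM}\,G(N,M;\alpha,\beta,K)\big|_{q\to1/q}=G(N,M;\bar\alpha,\bar\beta,K),
\end{equation}
so we may suppose that $p\leq\bar p$. The size of the coefficients is governed by a triangle. For real $\tau$ consider the triangle with sides $e^{-\tau}$, $1$, $e^{\la(\tau)}$ whose angles $\xi_\tau,\eta_\tau$, opposite the first two sides, satisfy
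$$\bar p\,\xi_\tau+p\,\eta_\tau=\pi.$$
We shall see that it exists and is unique, except when $p=1$ and $\tau\geq\log\bar p$. In that case we take the flat triangle $\xi_\tau=0$, $\eta_\tau=\pi$, $e^{\la(\tau)}=1-e^{-\tau}$. Put
$$
\psi_\tau=\xi_\tau+\eta_\tau,\qquad S(\tau)=2\int_0^1\la(\tau x)\,dx,\qquad H(\tau)=S(\tau)-\tau S'(\tau).
$$
The function $-S'$ is a decreasing bijection from $\mathbb R$ onto $(0,1)$.

\begin{theo}\label{asym}
Fix $K\geq3$ and $\alpha,\beta,d$ with $\alpha,\beta,\bar\alpha,\bar\beta>0$, $1\leq p\leq\bar p$ and $a+b\geq5$. Let $n\to\infty$ and $k=-n^2S'(\tau)$, with $\tau$ bounded. Then the coefficient of $q^k$ in $G$ is eventually positive, and it is asymptotic to
$$
\frac{2\sin(\alpha\eta_\tau+\bar\alpha\xi_\tau)}{K\sqrt{2\pi n^3S''(\tau)}}
\left(1-\frac{(1-p/K)\sinh\tau}{\cosh\tau+\cos\psi_\tau}\right)^{-1/2}e^{nH(\tau)}.
$$
When $p=1$ the asymptotic formula, but not the positivity, requires that $\tau$ stay away from $\log\bar p$.
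\end{theo}

For $p\neq K$ we have no finite product to estimate, and the terms of (\ref{G}) cancel exponentially. The main difficulty is to prove that, in spite of this cancellation, $G$ is exponentially smaller on the rest of a circle $|q|=r$ than near $q=r$. We do this by a maximum principle. At a worst point of the desired inequality one obtains a critical point, which is then excluded by means of the above triangles and of the Bloch-Wigner dilogarithm. The Gaussian integral of Section~2 and the differential of this dilogarithm~\cite{Za} are classical tools, and the division of a Cauchy integral into a peak and a tail is as in~\cite{Wa,WK}.

The plan is the following. In Section~2 we write $G$ as an integral of a product. Section~3 studies the triangles. In Section~4 we prove the main inequality. Theorems~\ref{main} and~\ref{asym} and Corollary~\ref{iks} are deduced in Section~5.

\section{An integral representation}
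In Sections 2 to 4 the parameters are admissible, with $K\geq3$, $p\leq\bar p$ and $a+b\geq5$. Put
$$\theta=\pi/K,\qquad \sigma=p/K,\qquad \kappa=1-\sigma,$$
so that $0\leq\kappa\leq1-\theta/\pi$. For complex $\tau$ write $q=e^{-\tau/n}$ and $t=e^{-\tau}$. By the finite $q$-binomial identity,
\begin{equation}\label{Pi}
\Pi(\psi):=\sum_{m\in n+\mathbb Z}q^{m^2/2}\qbi{2n}{n+m}e^{im\psi}=q^{n^2/2}\prod_l2\cos\frac{\psi+i\tau l/n}{2},
\end{equation}
where $l=-n+\frac12,-n+\frac32,\ldots,n-\frac12$.

\begin{lem}\label{int}
Let $h=(\sigma d+\alpha-\beta)/2$ and $h_0=\sigma d^2/8+(\alpha-\beta)d/4$. Then
$$
G=\frac{q^{h_0}}K\sum_{\vt}e^{-i\vt d/2}\sqrt{\frac n{2\pi}}\int_{-\infty}^{\infty}\Pi\Big(\vt-\frac{ih\tau}n+\sqrt{-\kappa\tau}\,Z\Big)e^{-nZ^2/2}\,dZ,
$$
where $\vt$ runs over the odd multiples of $\theta$ in $(-\pi,\pi]$.
\end{lem}
\begin{proof}
With $m=d/2-Kj$, the exponent of $q$ in (\ref{G}) is $\sigma m^2/2-hm+h_0$. Insert the sum (\ref{Pi}) in the right-hand side. The Gaussian integral produces the factor $q^{-\kappa m^2/2}$, and $K^{-1}\sum_\vt e^{i\vt(m-d/2)}$ equals $(-1)^j$ if $m=d/2-Kj$ and $0$ if $m$ is not of this form.
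\end{proof}

Let $\ell(z)=\log(2\cos(z/2))$, $z_\pm=\psi\mp i\tau$ and
$$
P(\psi,\tau)=\int_{-1}^1\ell(\psi+i\tau x)\,dx-\frac\tau2=\int_0^1\log\big(1+2e^{-\tau x}\cos\psi+e^{-2\tau x}\big)dx.
$$
The real part of $P$ does not depend on any choice of branch. It is upper semicontinuous, continuous for $\tau\neq0$, and subharmonic in $\psi$. Truncating $\Re\ell$ from below and taking Riemann sums, we get
\begin{equation}\label{upper}
\limsup n^{-1}\log|\Pi|\leq\Re P(\psi,\tau)
\end{equation}
along any sequence of arguments tending to $(\psi,\tau)$. Also $\log|\Pi|\leq O(n(1+|\psi|))$ for bounded $\tau$. Where $|\Re z_\pm|<\pi$ we use the principal branch of $\ell$. There $P$ is holomorphic, and the midpoint rule gives, locally uniformly,
\begin{equation}\label{mid}
\Pi(\psi-ih\tau/n)=e^{nP-ih\tau\partial_\psi P}(1+o(1)).
\end{equation}
For real $\tau$ and $0\leq\psi<\pi$ we have
\begin{equation}\label{Ppsi}
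\tau\partial_\psi P=-2\arctan\Big(\tanh\frac\tau2\,\tan\frac\psi2\Big),\qquad \tau\partial_\psi^2P=-\frac{\sinh\tau}{\cosh\tau+\cos\psi},
\end{equation}
and for $\tau>0$ and $0\leq\psi\leq\pi$
\begin{equation}\label{PLi}
\tau P=\frac{\pi^2}6-\frac{\psi^2}2+\Li(-te^{i\psi})+\Li(-te^{-i\psi}).
\end{equation}

Far from the positive real axis a termwise bound will be enough.

\begin{lem}\label{minor}
Let $q=re^{i\phi}$ with $0<|\phi|\leq\pi$, and
$$T=2\exp\Big(\frac{\pi}{|\phi|}+\int_0^n\log(1+r^{2x})\,dx\Big).$$
If $r\leq1$, each term of (\ref{G}) has modulus at most $T$. For all $r>0$ we have $|G|\leq(2n+1)T$.
\end{lem}
\begin{proof}
Let $r\leq1$. The coefficient $\qbi{2n}{k}$ is the mean of $(-1/z)_k(-zq)_{2n-k}$ over $|z|=1$. Bound each factor by
$$|1+r^le^{ix}|\leq(1+r^{2l})^{1/2}\exp\Big(\frac{r^l\cos x}{1+r^{2l}}\Big).$$
By Abel summation, each of the two resulting cosine sums is at most $1/(2|\sin(\phi/2)|)\leq\pi/(2|\phi|)$. Since $\log(1+r^{2x})$ is nonincreasing, the square roots have product at most $2\exp\int_0^n\log(1+r^{2x})dx$. The case $r>1$ follows from (\ref{dual}).
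\end{proof}

\section{A family of triangles}
Put $\nu=\bar p/p\geq1$, $\gamma=\nu-1=2\kappa/\sigma$ and $c=\pi/p=\theta/\sigma$. Consider the following functions of $\xi$:
\begin{equation}\label{curve}
\eta=c-\nu\xi,\qquad \psi=\xi+\eta=c-\gamma\xi,\qquad t=\frac{\sin\xi}{\sin\eta},\qquad \La=\frac{\sin\psi}{\sin\eta}.
\end{equation}
They satisfy
\begin{equation}\label{rel}
\La e^{\pm i\xi}=1+te^{\pm i\psi},\qquad \La e^{i\eta}=t+e^{i\psi},\qquad \psi=\theta+\kappa(\eta-\xi).
\end{equation}
For $\xi\in I=(0,\pi/\bar p)$ they describe the triangles of the introduction, with sides $t,1,\La$. Denoting by a prime the derivative in $\xi$, set
\begin{gather*}
A=t'/t=\cot\xi+\nu\cot\eta,\qquad B=\La'/\La=\nu\cot\eta-\gamma\cot\psi,\\
C=A-B=\cot\xi+\gamma\cot\psi,\qquad \rho=B/A.
\end{gather*}
It follows from (\ref{rel}) that
\begin{equation}\label{BC}
B=\frac{\nu t+\cos\psi}{\sin\psi},\qquad B-tC=(\nu t-1)\tan\frac\psi2.
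\end{equation}
For real $Y\neq0$ define the point
$$J_Y=\Big(\frac{\sinh^2Y}{\sinh^2\nu Y},\ \frac{\sinh^2\gamma Y}{\sinh^2\nu Y}\Big).$$
Its coordinates are at most those of $J_0=(1/\nu^2,\gamma^2/\nu^2)$.

\begin{lem}\label{tri}
On $I$ we have $A>0$, $C>0$, $\La>\gamma/\nu$ and $B'>0$. Wherever $B\geq0$ we have $\rho'>0$, and the affine function
$$f(X_1,X_2)=1-\rho+\rho X_1/t^2-X_2/\La^2$$
is positive at every $J_Y$.
\end{lem}
\begin{proof}
If $c\leq\pi/2$, the three cotangents are positive. Otherwise $p<2$ and $\gamma>1$, and $A,C>0$ because $\pi-\eta\geq\nu\xi$, $\pi-\psi\geq\gamma\xi$ and $x\cot x$ decreases on $(0,\pi)$. As $\sin x/x$ decreases, $\La>(\pi-\psi)/(\pi-\eta)\geq\gamma/\nu$. Hence $B'=\nu^2/\sin^2\eta-\gamma^2/\sin^2\psi>0$.

Let $E=B'A-BA'=A^2\rho'$. Direct computation gives
\begin{gather}
E=\frac{\nu^2A}{\sin^2\eta}f(J_0)=ABC+(2\nu-1)C+\nu(2-\nu)B,\label{E1}\\
(E\sin^2\psi)'=2BC(\nu^2t^2-1)\frac{\sin^2\psi}{\sin^2\xi}.\label{E2}
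\end{gather}
Suppose from now on that $B\geq0$. If $\nu\leq2$, then $E>0$ by (\ref{E1}). Moreover $|\sinh\gamma Y|\leq\gamma|\sinh Y|$, so $J_Y$ lies on or below the segment from $(0,0)$ to $J_0$, and $f$ is positive at both ends of this segment.

Let $\nu>2$ and $\rho_0=(2\nu-1)/(\nu^2-1)\in(0,1)$. Then (\ref{E1}) reads
$$E=ABC+(\nu^2-1)A(\rho_0-\rho).$$
If $t\leq1/\nu$, then $\rho\leq1/(\nu+1)<\rho_0$ by (\ref{BC}), so $E>0$. For $t>1/\nu$ we have $B>0$ by (\ref{BC}), and $E\sin^2\psi$ increases strictly by (\ref{E2}). When $c=\pi$ the value $t=1/\nu$ is reached only as $\xi\to0$, and then $E\to0$, $\rho\to\rho_0$, $\La\to\gamma/\nu$. Thus $E>0$ in all cases.

Since $\gamma^2=(1-\rho_0)\nu^2+\rho_0$ and $x\mapsto\sinh^2(Y\sqrt x)/x$ is convex, $J_Y$ lies on or below the segment from $(0,(1-\rho_0)\gamma^2/\nu^2)$ to $J_0$. It remains to see that $f\geq0$ at the first end, that is,
$$\La^2(1-\rho)\geq(1-\rho_0)\gamma^2/\nu^2.$$
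This is clear for $\rho\leq\rho_0$. For $\rho\geq\rho_0$ we have $E\leq ABC$, so the left-hand side has logarithmic derivative $2B-E/(AC)\geq B>0$ and the inequality persists.
\end{proof}

So $t$ increases on $I$ to $\infty$, starting from $0$ if $p>1$ and from $1/\nu$ if $p=1$. This justifies the definition of $\la$, which is continuous and tends to $0$ exponentially as $\tau\to\infty$. Lemma~\ref{tri} and (\ref{BC}) show that there is $\tau_m\in(0,\infty]$, equal to $\log\nu$ if $p=1$, such that
\begin{equation}\label{shape}
\begin{array}{ll}
\la'(\tau)<0,\quad \la''(\tau)>0 &\hbox{for }\tau<\tau_m,\\[2pt]
\la'(\tau)>0,\quad \la(\tau)<0,\quad \nu e^{-\tau}+\cos\psi_\tau<0 &\hbox{for }\tau>\tau_m.
\end{array}
\end{equation}
Furthermore, if $\gamma>0$ and $0\leq x\leq1$, then
\begin{equation}\label{lower}
(1+xe^{-\tau})e^{-\la(\tau)}\leq(\nu+x)/\gamma.
\end{equation}
For $t\leq1/\nu$ this follows from $e^\la\geq\gamma/\nu$. For $t\geq1/\nu$ both $(1+xt)/(1+t)$ and, by (\ref{BC}), $(1+t)/\La$ are nonincreasing in $t$.

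\begin{lem}\label{star}
Let $\mathcal N$ be the set of points $(e^{-2\tau},X_2)$ with $X_2<e^{2\la(\min(\tau,\tau_m))}$, and let $\overline{\mathcal N}$ be defined by the weak inequality. If $X\in\overline{\mathcal N}$, $Y\neq0$ and $0<x\leq1$, then $(1-x)X+xJ_Y\in\mathcal N$.
\end{lem}
\begin{proof}
All points with $X_1>0$ and $X_2<\inf e^{2\la}$ are in $\mathcal N$, and $J_Y$ is one of them. At a boundary point with $X_2>\inf e^{2\la}$ we have $\tau<\tau_m$, and the tangent to the boundary is the line $f=0$. By Lemma~\ref{tri} the direction of $J_Y$ points strictly into $\mathcal N$ there. So the segment enters $\mathcal N$ at once and cannot leave it.
\end{proof}

Put $\delta_\tau=\eta_\tau-\xi_\tau$. By (\ref{Ppsi}), the law of tangents and (\ref{rel}),
\begin{equation}\label{saddle}
\tau\partial_\psi P(\psi_\tau,\tau)=-\delta_\tau,\qquad \psi_\tau=\theta+\kappa\delta_\tau,
\end{equation}
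with the left derivative if $\psi_\tau=\pi$. Consequently
\begin{equation}\label{SP}
\tau S(\tau)=\tau P(\psi_\tau,\tau)+\kappa\delta_\tau^2/2,
\end{equation}
since both sides vanish at $0$ and have derivative $2\la$. As $\tau\to\infty$ we have $\psi_\tau,\delta_\tau\to c$, so by (\ref{PLi})
\begin{equation}\label{Q}
\tau S(\tau)\longrightarrow Q:=\frac{\pi^2}6-\frac{\pi^2}{2(a+b)}\geq\frac{\pi^2}{15}.
\end{equation}

\begin{lem}\label{S}
The function $S$ is of class $C^1$ and has the following properties.
\begin{enumerate}
\item[(i)] $S''>0$, including both one-sided limits at $\tau_m$, and $-S'$ maps $\mathbb R$ onto $(0,1)$.
\item[(ii)] $S(\tau)>\int_0^1\log(1+e^{-2\tau x})\,dx$.
\item[(iii)] $H(\tau)\geq0.59$ for $|\tau|\leq\log6$, and $|\tau|H(\tau)\geq1.06$ for $|\tau|\geq\log 6$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $S+\tau S'=2\la$, so that $S$ is $C^1$ and $H=2S-2\la$.

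(i) For $\tau<\tau_m$, and in the limit at $\tau_m$, use $S''=2\int_0^1x^2\la''(\tau x)dx$. For $\tau\geq\tau_m$ we have $-\tau^2S'=\tau S-2\tau\la>Q$ by (\ref{shape}) and (\ref{Q}), whence $\tau S''=2\la'-2S'>0$ on the right of $\tau_m$. Finally $S\to0$ as $\tau\to\infty$ and $S\sim-\tau$ as $\tau\to-\infty$.

(ii) The difference $2\la(\tau)-\log(1+e^{-2\tau})$ has the sign of $\cos\psi_\tau$, and $\psi_\tau$ is nondecreasing with $\psi_0=\theta$. So this difference is positive for $\tau\leq0$ and changes sign at most once. Its integral over $(0,\infty)$ is $Q-\pi^2/24>0$.

(iii) As $H'=-\tau S''$, it suffices to show that $g=|\tau|H/2$ is at least $0.53$ for $|\tau|\geq\log6$. If $\psi_x\leq\pi/3$ for all $x$ between $0$ and $\tau$, in particular if $\tau<0$, then
\begin{align*}
g&\geq\int_0^{|\tau|}\log(1+e^{-x}+e^{-2x})\,dx-|\tau|\log(1+e^{-|\tau|})\\
&\geq\frac{\pi^2}9-\frac16-\frac1{72}-\frac{\log6}6>0.6.
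\end{align*}
For $\tau>0$, the derivative $g'=\la-\tau\la'$ decreases on $(0,\tau_m)$ and is negative afterwards. Hence $g(\tau)\geq\min(g(\log6),Q)$ for $\tau\geq\log6$. We are left with $\tau=\log6$ and $\psi=\psi_\tau>\pi/3$. Then $\kappa>0$ and
$$\frac{\kappa\delta_\tau^2}2=\frac{(\psi-\theta)^2}{2\kappa}\geq\frac{\pi(\psi-\theta)^2}{2(\pi-\theta)}\geq\frac34\Big(\psi-\frac\pi3\Big)^2.$$
With $\zeta=\pi-\psi$, formulae (\ref{PLi}) and (\ref{SP}) give
$$g\geq\frac{\zeta^2}4+\sum_{j\geq1}6^{-j}\Big(\frac2{j^2}+\frac{\log6}j\Big)\cos j\zeta.$$
The first coefficient of the series lies between $0.631$ and $0.632$, and the others sum to less than $0.044$. Put $v=1-\cos\zeta$, so that $\zeta^2\geq2v+v^2/3$. Then $g\geq0.587-0.132v+v^2/12>0.53$.
\end{proof}

\section{The main inequality}
In view of Lemma~\ref{int}, put
$$U_\vt=\Re P(\psi,\tau)-\Re Z^2/2,\qquad \psi=\vt+\sqrt{-\kappa\tau}\,Z.$$
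When $\kappa\tau\neq0$ we also use $\psi$ as the variable, so that
$$U_\vt=\Re\Big(P(\psi,\tau)+\frac{(\psi-\vt)^2}{2\kappa\tau}\Big).$$
A \emph{contour} is a piecewise smooth path from $-\infty$ to $+\infty$ in the $Z$-plane that agrees with the real axis outside a compact set. Define
$$V_\vt(\tau)=\inf_\Gamma\ \max_\Gamma U_\vt,$$
the infimum being over all contours. Since $U_\vt\to-\infty$ in the sectors $|\arg(\pm Z)|\leq\pi/4-\eps$, paths going to infinity in these two sectors may be used as well. The function $V_\vt$ is upper semicontinuous, satisfies $V_\vt(\tau)=V_{-\vt}(\tau)=V_\vt(\bar\tau)$, and equals $\Re P(\vt,\tau)$ if $\kappa\tau=0$.

\begin{theo}\label{ineq}
Let $\vt\in[-\pi,\pi]$ be an odd multiple of $\theta$. Then $V_\vt(\tau)\leq S(\Re\tau)$ for all complex $\tau$. The inequality is strict unless $\tau$ is real and $\vt=\pm\theta$.
\end{theo}

\subsection{Real values of $\tau$}
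\begin{lem}\label{real}
Theorem~\ref{ineq} holds for real $\tau$. If $\kappa\tau\neq0$, there is a contour on which $U_\theta$ attains its maximum $S(\tau)$ only at $\psi_\tau$, and this maximum is nondegenerate if $\psi_\tau<\pi$.
\end{lem}
\begin{proof}
For real $\tau$, $\Re P(x+iy,\tau)$ is strictly decreasing in $x\in[0,\pi]$. This settles the case $\kappa\tau=0$. Otherwise $U_\theta(\psi_\tau)=S(\tau)$ by (\ref{SP}), and $\psi_\tau$ is a critical point by (\ref{saddle}). Below we take $\theta<\vt\leq\pi$.

Let $\tau<0$. We use the real $\psi$-axis. As $P$ is even and $2\pi$-periodic, $U_\theta$ can be maximal only in $[0,\pi]$, where it is strictly concave by (\ref{Ppsi}). The maximum of $U_\vt$ is attained at some $\psi\in[0,\vt]$, and $U_\vt(\psi)<U_\theta(\psi\theta/\vt)$.

Let $\tau>0$ and $\psi_\tau\leq\pi/2$. We use the line $\psi=\psi_\tau+iy$. For $y>0$,
$$\tau\,\partial_yU_\theta=\frac12\int_{\tau-y}^{\tau+y}\frac{\sinh v\,dv}{\cosh v+\cos\psi_\tau}-\frac y\kappa\leq-\Big(\frac1\kappa-1\Big)y.$$

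Let $\tau>0$ and $\psi_\tau>\pi/2$. We put $w=\cos\psi$ and use the curve $\Re w=\cos\psi_\tau$ in the strip $\pi/2<\Re\psi\leq\pi$. The derivative in $w$ of $\tau P+(\psi-\theta)^2/(2\kappa)$ is
\begin{equation}\label{pick}
-\int_\tau^\infty\frac{dx}{\cosh x+w}+\frac\sigma\kappa\int_0^\infty\frac{dx}{\cosh x-w}-\frac\sigma\kappa\,\frac{\pi-c}{\sqrt{1-w^2}}.
\end{equation}
It has positive imaginary part for $\Re w\leq0<\Im w$, and positive derivative for $-1<w\leq0$. So $U_\theta$ decreases along the curve as $|\Im w|$ grows, in the required way.

Both contours for $\tau>0$ lie in $\theta\leq\Re\psi\leq\pi$, where $U_\vt(\max(x,\vt)+iy)<U_\theta(x+iy)$. Hence $V_\vt(\tau)<S(\tau)$.
\end{proof}

\subsection{Exclusion of critical points}
For $z=x+iy$ let
$$D(z)=\int_{|y|}^\infty\frac{v\sin x\ dv}{2(\cosh v+\cos x)}.$$
This is minus the Bloch-Wigner function~\cite{Za} at $-e^{iz}$. It is continuous, and away from the zeros of $\cos(z/2)$ it satisfies
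\begin{equation}\label{dD}
dD=\Re\ell\ dx+y\ d\Im\ell.
\end{equation}
Write $\tau=\tau_0+i\omega$, $x_\pm=\Re z_\pm=\Re\psi\pm\omega$ and $\Delta=D(z_+)-D(z_-)$.

\begin{lem}\label{crit}
Let $\omega>0$ and let $\vt$ be an odd multiple of $\theta$. There is no $\psi$ satisfying the following four conditions:
\begin{enumerate}
\item[(a)] $|1+2t\cos\psi+t^2|\geq e^{2\la(\tau_0)}$;
\item[(b)] $\Im\psi=\kappa\log|\cos(z_-/2)/\cos(z_+/2)|$;
\item[(c)] $\Delta\geq\omega H(\tau_0)$;
\item[(d)] if $[x_-,x_+]$ contains no odd multiple of $\pi$, then $\psi-\vt+\kappa\tau\partial_\psi P=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that there is one. Define $R>0$ and $Y$ by $|1+te^{\pm i\psi}|=Re^{\mp Y}$. Then (a) says that $R\geq e^{\la(\tau_0)}$. Since
\begin{equation}\label{quot}
\frac{1+te^{i\psi}}{1+te^{-i\psi}}=e^{i\psi}\,\frac{\cos(z_-/2)}{\cos(z_+/2)},
\end{equation}
condition (b) says that $\Im\psi=-\gamma Y$.

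\medskip\noindent\emph{Case 1: $[x_-,x_+]$ contains an odd multiple $x_0$ of $\pi$.}
Put $y_1=|\Im\psi|=\gamma|Y|$. We have $Re^{|Y|}\leq1+e^{-y_1-\tau_0}$. If $\gamma>0$, then (\ref{lower}) gives
$$y_1\leq\gamma\log\Big(1+\frac{1+e^{-y_1}}\gamma\Big)\leq1+e^{-y_1}.$$
Thus $y_1<1.3$ in all cases, and $|\Im z_\pm|\geq y:=\max(0,|\tau_0|-1.3)$.

For $x\geq0$ and $v>0$ we have
$$\frac{-\sin x}{\cosh v-\cos x}\leq\frac{0.22\,x}{\sinh v}.$$
Indeed the left-hand side never exceeds $1/\sinh v$, which suffices for $x\geq3\pi/2$. It is nonpositive for $x\leq\pi$, and in between $\cos x\leq0$ and $-\sin x\leq0.22x$. Apply this with $x=x_+-x_0$ and $x=x_0-x_-$, whose sum is $2\omega$. We get
$$
\frac\Delta\omega\leq0.44\int_y^\infty\frac{v\,dv}{2\sinh v}=0.44\sum_{j\ \rm odd}\frac{(1+jy)e^{-jy}}{j^2}\leq0.543\,(1+y)e^{-y}.
$$
This is less than $0.59$. If $|\tau_0|\geq\log6$ it is less than $0.93/|\tau_0|$, because $(y+1.3)(1+y)e^{-y}<1.71$. By Lemma~\ref{S}(iii) this contradicts (c).

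\medskip\noindent\emph{Case 2: $[x_-,x_+]$ contains no odd multiple of $\pi$.}
We may translate $\psi$ and $\vt$ by a multiple of $2\pi=2K\theta$, and change both their signs. So assume that $|x_\pm|<\pi$ and $\vt=j\theta$ with $j>0$ odd. Note that $\omega<\pi$. With principal logarithms, define
$$2i\xi=\log(1+te^{i\psi})-\log(1+te^{-i\psi}),\qquad\eta=\psi-\xi.$$
Then $\tau\partial_\psi P=i(\ell(z_+)-\ell(z_-))=\xi-\eta$, and (d) becomes
$$\eta+\nu\xi=jc.$$
Moreover $\Im\xi=Y$, $\sin\xi=t\sin\eta$ and $|\sin\psi|=R|\sin\eta|$. Let $\xi_1,\eta_1,\psi_1$ be the real parts of $\xi,\eta,\psi$. Each of $\xi_1,\eta_1$ is the mean of a number between $0$ and $x_-$ and a number between $0$ and $x_+$, strictly so if $x_\pm\neq0$. As $jc>0$, there are two possibilities:
\begin{equation}\label{two}
\xi_1,\eta_1>0\ \hbox{ and }\ \psi_1<\pi,\qquad\hbox{or}\qquad|\xi_1|,|\eta_1|<\pi/2.
\end{equation}
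Also $Y\neq0$, for otherwise $\sin\xi=\sin\eta=0$, since $t$ is not real.

Suppose for the moment that $|\sin\xi_1|,|\sin\eta_1|,|\sin\psi_1|$ are nonzero. They are the sides of a triangle inscribed in a circle of diameter $1$. Let $\tilde\xi,\tilde\eta$ be its angles opposite the first two sides, and put
$$X=(\tilde t^{\,2},\tilde\La^2)=\Big(\frac{\sin^2\xi_1}{\sin^2\eta_1},\frac{\sin^2\psi_1}{\sin^2\eta_1}\Big),\qquad\tilde t=e^{-\tilde\tau}.$$
By (\ref{two}) we have $\tilde\xi\geq|\xi_1|$ and $\tilde\eta\geq|\eta_1|$, so $\tilde\eta+\nu\tilde\xi\geq c$. If the third side is lengthened, the other two being fixed, this sum eventually falls to $0$, and so takes the value $c$. Hence $\tilde\La\leq e^{\la(\tilde\tau)}$. Now the identity $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$ shows that $(|t|^2,R^2)=X(1)$, where
$$X(r)=\Big(\frac{\sin^2\xi_1+r\sinh^2Y}{\sin^2\eta_1+r\sinh^2\nu Y},\ \frac{\sin^2\psi_1+r\sinh^2\gamma Y}{\sin^2\eta_1+r\sinh^2\nu Y}\Big)$$
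moves on the segment from $X$ to $J_Y$. By (a), $X(1)\notin\mathcal N$. So $X\notin\overline{\mathcal N}$ by Lemma~\ref{star}, and therefore $\tilde\tau>\tau_m$. By (\ref{shape}),
$$\cos(\tilde\xi+\tilde\eta)\leq\cos\psi_{\tilde\tau}<-\nu\tilde t.$$
This implies that $c>\pi/2$, that $\tilde\eta>\pi/2$, and that $\sin\tilde\xi<1/\nu$, whence $\nu\tilde\xi<\pi/2$.

In the second case of (\ref{two}) we would get $\nu\xi_1=jc-\eta_1>0$ and $\eta_1=jc-\nu\xi_1>0$, and so $\tilde\eta=\eta_1<\pi/2$, a contradiction. This argument shows that $X\in\overline{\mathcal N}$ for all but finitely many points $(\xi_1,\eta_1)$ of the open square on the line $\eta_1+\nu\xi_1=jc$. If one of the three sines vanishes, it follows by continuity that $X(1/2)\in\overline{\mathcal N}$, and again $X(1)\in\mathcal N$. So we are in the first case of (\ref{two}). Then $jc<3\pi/2$, so that $j=1$.

We have shown that our point is the point $\xi=\xi_1+iY$ of the complex curve (\ref{curve}), with $\xi_1\in I$ and $B(\xi_1)<0$. We finish by proving that $\Delta<0$. For $x\in I$ and $y>0$ we need two facts.

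First, $|\La(x+iy)|$ decreases to $0$ in $y$, with negative derivative. Indeed the derivative has the sign of $\gamma\sinh2\gamma y/(\nu\sinh2\nu y)-|\La|^2$, and the first term is smaller than both $\La(x)^2$ and $\sinh^2\gamma y/\sinh^2\nu y$. Equivalently, $\Im B(x+iy)>0$.

Second, $\Im t(x+iy)$ has the sign of $\tanh y\,\cot x+\tanh(\nu y)\cot\eta(x)$. This is positive, since $\cot x>0$, $A(x)>0$ and $\tanh\nu y\leq\nu\tanh y$. As $\arg t=-\omega$ at our point, we conclude that $Y<0$.

We have $e^{\la(\tau_m)}\leq R<\La(\xi_1)<1$. So there is a first $x_1>\xi_1$ in $I$ with $\La(x_1)=R$, and $B\leq0$ on $[\xi_1,x_1]$. By the first fact, the level set $|\La|=R$ contains an arc from $x_1$ to $\xi$ that is a graph over $[\xi_1,x_1]$ in the lower half-plane. Along this arc
$$d\arg\La=|B|^2\,dx/\Im B>0.$$
Also $\Re\tau>0$ on it, because $|t|^2\leq\max(t(x)^2,\nu^{-2})<1$, and $\Im\tau$ goes from $0$ to $\omega$ within $[0,\pi)$, by the second fact. On the curve (\ref{curve}) we have, up to locally constant terms,
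$$\ell(z_+)+\ell(z_-)=2\log\La+\tau,\qquad \ell(z_+)-\ell(z_-)=i(\eta-\xi).$$
Together with $\psi=\theta+\kappa(\eta-\xi)$ and (\ref{dD}), this gives
$$d\Delta=2\log|\La|\ d\Im\tau-2\Re\tau\ d\arg\La.$$
Since $\Delta=0$ at $x_1$, integration along the arc yields $\Delta\leq2\omega\log R<0$, contrary to (c).
\end{proof}

\subsection{Proof of Theorem~\ref{ineq}}
We first show that
\begin{equation}\label{infty}
V_\vt(\tau)\leq\max(0,-\tau_0)+O(1/|\tau|).
\end{equation}
The dilogarithm is bounded on the unit disc, so
$$\Re P=\frac12\int_{-1}^1|\Im\psi+\tau_0x|\,dx-\frac{\tau_0}2+O(1/|\tau|)$$
uniformly in $\psi$. This proves (\ref{infty}) for $\kappa=0$. For $\kappa>0$ use the line $\psi\in\vt+i\tau\mathbb R$ if $\tau_0>0$, and the real $\psi$-axis if $\tau_0<0$. If $\tau_0=0$, follow the real $\psi$-axis for $|\psi-\vt|\leq\kappa|\omega|$ and join its ends vertically to the line where $Z$ is real.

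Suppose that $V_\vt(\tau)\geq S(\tau_0)$ at some nonreal point. By (\ref{infty}) and Lemmas~\ref{S}(ii) and~\ref{real}, the function $V_\vt(\tau)-S(\tau_0)$ then attains its maximum $w\geq0$ at a point $\tau^*$ with $\Im\tau^*>0$. Put $W(\psi,\tau)=U_\vt-S(\tau_0)$. We claim that there is a point $(\psi^*,\tau^*)$ with $W=w$ near which $W$ is not strictly monotone along the flow of any nonvanishing smooth vector field. If $\kappa=0$ we take $Z=0$ and $\psi=\vt$, allow only fields that preserve $\psi=\vt$, and the claim is clear.

Let $\kappa>0$, and let $\tau$ be close to $\tau^*$. Away from fixed small neighbourhoods of the points where $\cos(z_\pm/2)=0$, the function $\Re P$ is uniformly Lipschitz in $\psi$. Choose a large closed disc centred at $\vt$ whose boundary avoids these neighbourhoods. On this boundary the quadratic term dominates, so $W=w$ at exactly four points, and $W>w$ on two arcs, which meet the imaginary $Z$-axis. By the maximum principle, each component of $\{W>w\}$ in the disc contains one of these arcs. The two arcs lie in different components $O_1(\tau)$ and $O_2(\tau)$. Otherwise a path in $\{W>w\}$ would join the two ends of the imaginary $Z$-axis and would meet every contour, contrary to $V_\vt(\tau)-S(\tau_0)\leq w$.

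As a function of $\psi$, $W$ is subharmonic and nowhere locally constant, so it has no local maximum. Hence the set $\{W\geq w\}$ in the disc is the union of the closures of $O_1(\tau)$ and $O_2(\tau)$. If these closures were disjoint for $\tau=\tau^*$, a path in $\{W<w\}$ would join the two other boundary arcs, and we would have $V_\vt(\tau^*)-S(\Re\tau^*)<w$. So they have a common point $\psi^*$, which becomes an interior point after enlarging the disc. In the space of pairs $(\psi,\tau)$, the sets $\{\psi\in O_i(\tau)\}$ are open and disjoint, and they cover $\{W>w\}$ near $(\psi^*,\tau^*)$. Thus $\{W>w\}$ is disconnected in every small neighbourhood of this point. If $W$ were strictly monotone along a flow, this set would be connected in a thin flow box. The claim follows.

Now consider the three vector fields given by
$$(\dot\psi,\dot\tau)=(0,\tau),\qquad(i\tau,0),\qquad(\tau\Im\psi,\,-i\tau_0\tau),$$
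the second being omitted if $\kappa=0$. The corresponding derivatives of $W$ are
\begin{gather}
\log|1+2t\cos\psi+t^2|-2\la(\tau_0)-W,\label{F1}\\
\log|\cos(z_-/2)/\cos(z_+/2)|-\kappa^{-1}\Im\psi,\label{F2}\\
\omega\,(W+H(\tau_0))-\Delta.\label{F3}
\end{gather}
The first two fields move the ends of the segment $[z_+,z_-]$ along its own line, so (\ref{F1}) and (\ref{F2}) follow from the fundamental theorem of calculus. The third moves each point $z$ of the segment with velocity $\tau\Im z$. If the segment contains no zero of $\cos(z/2)$, then by (\ref{dD}) the derivative of $\int_{-1}^1\Re\ell\,dx$ is
$$\int_{z_+}^{z_-}\Im z\ d\Im\ell=\omega\int_{-1}^1\Re\ell\,dx-\Delta.$$
The derivatives of $\tau_0$ and of $\Re((\psi-\vt)^2/\tau)$ are $\omega$ times these quantities. This gives (\ref{F3}) on a dense set that is invariant under the flow, and the integrated form of (\ref{F3}) extends by continuity.

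If $\cos(z_+/2)\cos(z_-/2)$ vanished at $(\psi^*,\tau^*)$, then (\ref{F1}) would be negative near this point, contrary to the claim. So (\ref{F1})--(\ref{F3}) are continuous there, and by the claim they vanish. As $W=w\geq0$, we obtain conditions (a), (b) and (c) of Lemma~\ref{crit}. Under the hypothesis of (d), $W$ is smooth in $\psi$ and its gradient must vanish, which is (d). For $\kappa=0$, conditions (b) and (d) hold trivially. This contradicts Lemma~\ref{crit}, and Theorem~\ref{ineq} is proved.

\section{Proofs of Theorems 1 and 2 and of Corollary 1}
\subsection{Proof of Theorem~\ref{asym}}
By compactness we may suppose that $k=-n^2S'(\tau_n)$ with $\tau_n\to\tau_*$. Cauchy's formula reads
$$[q^k]\,G=\frac1{2\pi n}\int_{-\pi n}^{\pi n}G\,e^{k\tau/n}\,d\omega,\qquad\tau=\tau_n+i\omega.$$
Call a contribution \emph{negligible} if it is $O(e^{n(H(\tau_*)-\eps)})$ for some $\eps>0$. By Lemmas~\ref{minor} and~\ref{S}(ii), the range $|\omega|\geq\Omega$ is negligible for a large constant $\Omega$. In the remaining range we use Lemma~\ref{int}, where the real axis may be replaced by any contour. By Theorem~\ref{ineq}, (\ref{upper}) and compactness, everything is negligible except the terms $\vt=\pm\theta$ with $\omega$ in an arbitrarily small fixed neighbourhood of $0$. These two contributions are complex conjugates. For $\vt=\theta$ we use the contour of Lemma~\ref{real} at $\tau_*$, or the real $Z$-axis if $\kappa\tau_*=0$. Only a small neighbourhood of the maximum on this contour matters.

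\medskip\noindent\emph{The case $\psi_{\tau_*}<\pi$.} The saddle point is nondegenerate, and (\ref{mid}) applies. By (\ref{saddle}), (\ref{SP}) and the saddle point method, the term $\vt=\theta$ of Lemma~\ref{int} is
\begin{equation}\label{term}
\frac1K\,e^{i(h\delta_\tau-\theta d/2)}\big(1+\kappa\tau\partial_\psi^2P\big)^{-1/2}e^{nS(\tau)}(1+o(1)),
\end{equation}
uniformly for complex $\tau$ near $\tau_*$, all functions being continued analytically. (If $\tau_*=0$, take $\sqrt\tau$ as the parameter.) Since $S''(\tau_*)>0$, the integral in $\omega$ is Gaussian. From $\theta=\sigma\delta_\tau+2\xi_\tau$ and $\bar p\xi_\tau+p\eta_\tau=\pi$ we get
$$h\delta_\tau-\theta d/2=\alpha\eta_\tau+\bar\alpha\xi_\tau-\pi/2.$$
This gives the stated formula. It is positive because $0<\alpha\eta_\tau+\bar\alpha\xi_\tau<\pi$.

\medskip\noindent\emph{The case $p=1$ and $\tau_*\geq\tau_m$.} Put $\psi=\pi-\zeta$. The contour reaches $\zeta=0$ in the directions $\arg\zeta=\pm\pi/4$. By the triple product identity,
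$$\Pi(\psi)=\frac{\sum_{m\in n+\mathbb Z}q^{m^2/2}e^{im\psi}}{(q,-q^{n+1/2}e^{i\psi},-q^{n+1/2}e^{-i\psi};q)_\infty}.$$
Apply Poisson summation to the numerator, and use
\begin{equation}\label{eta}
1/(e^{-x};e^{-x})_\infty\sim\sqrt{x/2\pi}\ e^{\pi^2/(6x)}\qquad(x\to0,\ |\arg x|\leq\pi/2-\eps).
\end{equation}
We find that, near $(\zeta,\tau)=(0,\tau_*)$, formula (\ref{mid}) holds with the analytic continuation (\ref{PLi}) of $P$ and with an extra factor $1\pm e^{-2\pi n\zeta/\tau}$, up to exponentially smaller terms. The part containing $e^{-2\pi n\zeta/\tau}$ has no saddle point, and it becomes negligible when its contour is pushed into $\Re\zeta>0$. The other part has the phase
$$F=\frac1\tau\Big(Q+\frac{\sigma\zeta^2}{2\kappa}+\Li(te^{i\zeta})+\Li(te^{-i\zeta})\Big),$$
which is an analytic function of $\tau$ and $x=1-\cos\zeta$. At $x=0$ we have $\tau F_x=\sigma/\kappa-2t/(1-t)$, and $F_{xx}>0$ by (\ref{pick}). If $\tau_*>\tau_m$, then $F_x>0$. So $\zeta=0$ is a nondegenerate saddle point, and (\ref{term}) holds again.

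Finally let $\tau_*=\tau_m$. Then $F_x=0$ at $(0,\tau_*)$, and the Hessian of $F$ in $(x,\tau)$ is positive definite there, since
$$F_{\tau\tau}-F_{x\tau}^2/F_{xx}=S''(\tau_m-)>0.$$
We integrate first in $\omega$, by the saddle point method. Up to a positive factor this leaves $\int e^{nf_n(x)}a_n(\zeta)\,d\zeta/i$, taken upwards. Here $f_n$ is the critical value in $\tau$ of $F+k\tau/n^2$. It is real for real $x$ and converges to a function with a nondegenerate minimum at $0$. The functions $a_n$ are holomorphic and converge uniformly to a function whose value at $0$ is $e^{i\pi(\alpha-1/2)}$.

There are real numbers $y_n\to0$ and odd analytic changes of variable $\zeta\mapsto z$, real and increasing on the real axis, such that $f_n=\mathrm{const}+(z^2-y_n)^2$. With a negligible error, deform the contour to the curve $\Re z^2=y_n$, $\Re z\geq0$, completed by the segment between $\pm i\sqrt{|y_n|}$ if $y_n<0$. On this path $e^{nf_n}$ is positive and decreases as $|\Im z|$ grows, and the arc length measured from the real axis is at most $2|\Im z|$. By symmetry we obtain
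$$\int e^{nf_n}\frac{dz}i=\int e^{nf_n}\,d\Im z\geq\frac12\int e^{nf_n}|dz|.$$
The mass concentrates at $z=0$. So the contribution of $\vt=\theta$ is $e^{i\pi(\alpha-1/2)}+o(1)$ times a positive number of size $e^{n(H(\tau_*)+o(1))}$. As $0<\alpha<1$, its real part is positive. This completes the proof.

\subsection{The coefficients of low degree}
Here we do not assume that $p\leq\bar p$. We keep the notation $\theta$, $\sigma$ and $Q=\pi^2/6-\theta^2/(2\sigma)$.

\begin{lem}\label{edge}
Fix admissible $K,\alpha,\beta,d$ with $a,b>0$ and $a+b\geq5$. If $n\to\infty$ and $k=o(n^2)$, then $[q^k]\,G$ is eventually nonnegative.
\end{lem}
\begin{proof}
If $k$ is bounded, the coefficient is eventually that of (\ref{prod}). For $a\neq b$ this product counts partitions with no part congruent to $0$, $a$ or $b$ modulo $a+b$. For $a=b$ it equals
$$\sum_{n_1\geq\cdots\geq n_{a-1}\geq0}\frac{q^{n_1^2+\cdots+n_{a-1}^2}}{(q)_{n_1-n_2}\cdots(q)_{n_{a-2}-n_{a-1}}(q^2;q^2)_{n_{a-1}}},$$
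see \cite{Br1} and \cite[Theorem 3]{IJZ}. So we may suppose that $k\to\infty$.

Put $\eps=\sqrt{Q/k}$, so that $\eps\to0$ and $n\eps\to\infty$. Let $X\in K\eps(\mathbb Z+\frac12)$ tend to a large constant. The terms of (\ref{G}) with $|Kj\eps|>X$ contain no power of $q$ up to $q^k$, and we drop them. What remains is
$$\frac1{(q)_\infty}\sum_{|Kj\eps|<X}(-1)^jg(Kj\eps),$$
where, with $q=e^{-\eps v}$,
$$g(\mu)=e^{-\sigma v\mu^2/(2\eps)-(\alpha-\beta)v\mu/2}\,\frac{(q^{N+1}e^{v\mu},q^{M+1}e^{-v\mu};q)_\infty}{(q^{2n+1})_\infty}.$$
We apply Cauchy's formula with $v=1+i\omega$. Since $Q>\pi^2/24$, Lemma~\ref{minor} shows that the range $|\omega|\geq\Omega$ contributes exponentially less than $e^{2Q/\eps}$, for a large constant $\Omega$ independent of $X$.

For $|\omega|\leq\Omega$, the residue theorem turns the sum over $j$ into
$$\frac1{K\eps}\int_{-X}^X\big(g(\mu)+g(-\mu)\big)\frac{e^{i\theta\mu/\eps}}{1-e^{2i\theta\mu/\eps}}\,d\mu,$$
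along any path in the upper half-plane. We take three sides of a rectangle, with the horizontal side passing through $\mu_*=i\theta/(\sigma v)$. On this path the quotient of infinite products in $g$ is $e^{r_n/\eps}(1+o(1))$, where $e^{r_n/\eps}$ is the same quotient with $N$ and $M$ replaced by $n$. The function $r_n(\mu,v)$ is holomorphic and even in $\mu$. Since $n\eps\to\infty$, it tends to $0$ locally uniformly for $\Re v>0$. The vertical sides can therefore be ignored if $X$ is large in terms of $\Omega$. By (\ref{eta}), the remaining double integral has large parameter $1/\eps$ and phase
$$Q\Big(v+\frac1v\Big)-\frac{\sigma v}2(\mu-\mu_*)^2+r_n(\mu,v).$$
Without $r_n$, the real part has a unique maximum $2Q$ on the domain of integration, at the nondegenerate critical point $v=1$, $\mu=i\theta/\sigma$. The Hessian there in $(\omega,\mu-\mu_*)$ is real and negative definite. The full phase has a unique critical point nearby. Its critical value is real, because the phase is conjugated by $(\mu,v)\mapsto(-\bar\mu,\bar v)$. By the saddle point method, the coefficient is a positive multiple of
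$$\cos\frac{(\alpha-\beta)\theta}{2\sigma}+o(1)=\sin\frac{\pi a}{a+b}+o(1),$$
which is eventually positive.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
For a given $K$ there are finitely many admissible triples $(\alpha,\beta,d)$, so we may fix one. The hypotheses are invariant under the duality (\ref{dual}) and under the exchange of $(N,\alpha)$ with $(M,\beta)$, which preserves $G$.

Suppose first that $\alpha,\beta,\bar\alpha,\bar\beta>0$, and take $p\leq\bar p$. If the theorem failed, there would be a sequence of negative coefficients $[q^k]\,G$ with $n\to\infty$ and with $k/n^2$ tending to a limit in $[0,1]$. A limit in $(0,1)$ is excluded by Theorem~\ref{asym} and Lemma~\ref{S}(i). The limit $0$ is excluded by Lemma~\ref{edge}, and the limit $1$ by the same lemma applied to the dual polynomial.

Otherwise we may suppose, by the two symmetries, that $\alpha=0$. If $\beta$ is an integer, the coefficients are nonnegative by~\cite{ABBBFV}. If not, then $\beta>1$ and $\bar\beta>0$. For $d=K$ the substitution $j\to1-j$ shows that $G=0$. For $d<K$ the recurrence of the $q$-binomial coefficients gives
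$$G(N,M;0,\beta,K)=G(N,M-1;0,\beta,K)+q^M\,G(N-1,M;1,\beta-1,K).$$
The four parameters $1,\beta-1,K-d,\bar\beta$ of the last polynomial are positive, and $a+b$ is unchanged. After at most $2K$ steps, $G$ is thus a sum of powers of $q$ times polynomials of the kind already treated, with $N+M$ decreased by at most $2K$. The theorem follows.

\subsection{Proof of Corollary~\ref{iks}}
The finite $q$-binomial identity gives
$$(q^u,q^{K-u};q^K)_n=\sum_i(-1)^iq^{K\binom i2+ui}\qbi{2n}{n-i}_{q^K}.$$
Write $i=r+Kj$ with $|r|<K/2$. As $K$ is odd, the right-hand side becomes
$$\sum_{|r|<K/2}(-1)^rq^{K\binom r2+ur}\,G(n-r,n+r;\alpha_r,K-\alpha_r,K)\big|_{q\to q^K},$$
where $\alpha_r=(K-1)/2+r+u/K$. These parameters are admissible, with $a+b=K^2$, and the numbers $ur$ are distinct modulo $K$. So Theorem~\ref{main} applies to each residue class.

\end{document}
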